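# Moving one message: a short proof of the characterisation of the asynchronous must-preorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Castellani, Laforgue and Stefanesco proved that the must-preorder on asynchronous processes is the classical acceptance-set preorder on the associated forwarders. We give a short, self-contained proof. Selinger's axioms for asynchrony are used once, to show that moving a pending message from the client to the server's mailbox is a strong bisimulation. Soundness and completeness then follow by direct inductions. The proof needs no asynchrony axioms on servers. Under the original hypotheses it is constructive in the original sense.

## 1. Previous results and what is new

The must-preorder is due to De Nicola and Hennessy [5]. For synchronous communication it is characterised by acceptance sets [7]. Asynchronous calculi were studied in [3, 4] using modified preorders.

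Bernardi, Castellani, Laforgue and Stefanesco [1, Theorem 1] showed that no modification is needed. For Selinger's output-buffered agents with feedback [9],

$$p\sqsubseteq_{\rm must}q\quad\Longleftrightarrow\quad \mathrm{FW}(p)\preccurlyeq_{\rm AS}\mathrm{FW}(q).$$

Here FW adds a mailbox that accepts every message, following Honda and Tokoro [8]. Their proof is mechanised in Coq and is constructive given bar induction. Bernardi, Férée and Lopez [2] have since given a uniform treatment that also covers synchronous and value-passing calculi. Like [1], it is set in an axiomatised class of forwarders. It adds label abstractions and more general axioms on tests.

This paper gives a simpler proof of the theorem of [1]. **We use forwarders to define traces, but never run a test against one.** Tests run against a server whose mailbox accepts no new messages. This has three effects.

- With an empty mailbox, this server is just $p$. So there is no need to prove that FW preserves testing or satisfies any axioms.
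- A message in this mailbox obeys the same laws as a pending output of a client. One symmetric argument moves it in either direction without changing the number of steps to success (Lemma 1).
- That lemma handles the client's outputs in both halves of the theorem. We never permute or cancel actions in a trace, or classify the transitions of a test with pending outputs.

The proof also gives a stronger statement. The servers need not satisfy any of Selinger's axioms, the extra axiom *backward output determinacy* of [1] is unnecessary, and only the left-hand server has to be image-finite.

Several ideas are inherited. Reading an agent that can output as "the message in parallel with the rest" is the idea behind the axioms of [9]. Lemma 1 is a two-way, step-preserving counterpart of the output-swap lemma of [1], which is used there for acceptance tests. The tests, and the choice of the set $E$ in Section 3.4, follow [1, 7]. No result of these papers is assumed in the proof.

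## 2. Definitions and statement

### Transition systems

A labelled transition system (LTS) has input actions $a$ (names), output actions $\bar a$, and the internal action $\tau$. We let $\mu$ range over visible actions, with $\bar{\bar a}=a$, and $\alpha$ over all actions. A *trace* $s$ is a finite sequence of visible actions.

Write $z\overset{s}{\Longrightarrow}z'$ if some path from $z$ to $z'$ has visible labels $s$, and write $z\Longrightarrow z'$ when $s=\varepsilon$. A state is *stable* if it has no $\tau$-transition. Let $R(z)$ be the set of visible actions enabled at $z$, and let $O(z)=\{a:\bar a\in R(z)\}$. An LTS is *finitary* if each $O(z)$ is finite and each state has finitely many $\alpha$-successors for each $\alpha$.

Write $z{\downarrow}$ if every sequence of $\tau$-transitions from $z$ is finite. Put $z\Downarrow\varepsilon$ if $z{\downarrow}$. Put $z\Downarrow\mu s$ if $z{\downarrow}$ and $z'\Downarrow s$ whenever $z\overset{\mu}{\Longrightarrow}z'$. Thus $z\Downarrow s$ says that every state reached from $z$ along a prefix of $s$ converges.

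The *acceptance-set preorder* $x\preccurlyeq_{\rm AS}y$ holds if, for every $s$ with $x\Downarrow s$:

1. $y\Downarrow s$;
2. for each stable $y'$ with $y\overset{s}{\Longrightarrow}y'$, there is a stable $x'$ with $x\overset{s}{\Longrightarrow}x'$ and $R(x')\subseteq R(y')$.

### Clients

A *client LTS* has a distinguished set of *good* states. Whenever $r\xrightarrow{\bar a}r'$, it satisfies:

- **(A1)** If $r'\xrightarrow{\alpha}u'$, then $r\xrightarrow{\alpha}u\xrightarrow{\bar a}u'$ for some $u$.
- **(A2)** If $r'\xrightarrow{a}u$, then $r\xrightarrow{\tau}u$.
- **(A3)** If $r\xrightarrow{\bar a}u$, then $u=r'$.
- **(A4)** If $r\xrightarrow{\mu}u$ and $\mu\ne\bar a$, then $r'\xrightarrow{\mu}u'$ and $u\xrightarrow{\bar a}u'$ for some $u'$.
- **(A5)** If $r\xrightarrow{\tau}u$, then either $r'\xrightarrow{a}u$, or $r'\xrightarrow{\tau}u'$ and $u\xrightarrow{\bar a}u'$ for some $u'$.
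- **(A6)** $r$ is good if and only if $r'$ is good.

Axioms (A1)–(A5) are Selinger's. As in [1, Appendix C], each client holds finitely many messages: there is a greatest number $|r|\in\mathbb N$ of consecutive outputs that $r$ can perform. An output therefore decreases $|r|$.

A *configuration* $p\parallel r$ consists of a server $p$, which is a state of any LTS, and a client $r$. It *reduces* when one side performs $\tau$, or when the two sides perform complementary visible actions. The configuration *passes*, written $p\ \mathsf{must}\ r$, if every maximal reduction sequence from it contains a good client. We write $p\sqsubseteq_{\rm must}q$ if $p\ \mathsf{must}\ r$ implies $q\ \mathsf{must}\ r$ for every client $r$.

### Tests

A *test family* is a map $f$ from traces to clients such that:

- **(T1)** $f(s)$ is not good.
- **(T2)** $f(\mu s)\xrightarrow{\bar\mu}f(s)$.
- **(T3)** $f(\bar as)$ has a $\tau$-transition, all its $\tau$-successors are good, and its only visible transition is the one in (T2).

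The client LTS *has tests* if it has a test family $c$, and a test family $t_E$ for each finite set $E$ of names, such that:

- **(T4)** $c(\varepsilon)$ has a $\tau$-transition, while $t_E(\varepsilon)$ is stable with $R(t_E(\varepsilon))=E$. Every transition of either client leads to a good client.

In asynchronous CCS, with successful process $\mathbf 1$, the usual choice is

$$f(as)=\bar a\mid f(s),\qquad f(\bar as)=a.f(s)+\tau.\mathbf 1,\qquad c(\varepsilon)=\tau.\mathbf 1,\qquad t_E(\varepsilon)=\sum_{a\in E}a.\mathbf 1 .$$

### Forwarders

The states of the *forwarder LTS* are pairs $p\triangleright M$, where $M$ is a finite multiset of messages. For $x=p\triangleright M$, write $x+a$ for $p\triangleright(M+a)$. The transitions are:

- **(Proc)** $p\triangleright M\xrightarrow{\alpha}p'\triangleright M$ if $p\xrightarrow{\alpha}p'$.
- **(Comm)** $p\triangleright(M+a)\xrightarrow{\tau}p'\triangleright M$ if $p\xrightarrow{a}p'$.
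- **(Out)** $x+a\xrightarrow{\bar a}x$.
- **(In)** $x\xrightarrow{a}x+a$.

Let $\mathrm{FW}(p)=p\triangleright\varnothing$. Every forwarder state enables every input, so the condition $R(x')\subseteq R(y')$ in $\preccurlyeq_{\rm AS}$ becomes $O(x')\subseteq O(y')$.

> **Theorem.** Fix a client LTS that has tests. Let $p$ be a state of a finitary LTS and $q$ a state of any LTS. Then
> $$p\sqsubseteq_{\rm must}q\quad\Longleftrightarrow\quad\mathrm{FW}(p)\preccurlyeq_{\rm AS}\mathrm{FW}(q).$$
> The implication from right to left holds for every client LTS, with or without tests.

This contains Theorem 1 of [1]. The full hypotheses of that theorem appear in its formal statement, `equivalence_bhv_acc_ctx` [1, Appendix J]. There, both server LTSs and the client LTS are finitary output-buffered agents with feedback. The clients also satisfy Table 1 of [1], which implies (T1)–(T4). Section 4.1 shows that the finiteness assumption on $p$ cannot be dropped.

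The formalisation in [1] lets the axioms hold up to an equivalence that is a strong bisimulation and preserves goodness. Identifying equivalent clients gives the axioms above and does not change $\mathsf{must}$, so that version is covered too.

## 3. Proof

### 3.1 Conventions and routine facts

From now on $x,y$ are states of the form $p\triangleright M$, and we adopt the following convention.

> Single arrows, reductions and $\mathsf{must}$ use only (Proc), (Comm) and (Out). Double arrows, $\Downarrow$ and $\preccurlyeq_{\rm AS}$ use all four rules.

Rule (In) creates no $\tau$-transitions or outputs, so stability, $\downarrow$ and $O$ are unambiguous. Note that $x\overset{a}{\Longrightarrow}x+a$.

Put $P=p\triangleright\varnothing$, $Q=q\triangleright\varnothing$ and $X_s=\{x:P\overset{s}{\Longrightarrow}x\}$. Without (In), an empty mailbox stays empty. Hence $P$ passes exactly the same clients as $p$, and $Q$ the same as $q$.

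For an ordinal $n$, define $x\ \mathsf{must}_n\ r$ recursively. It holds if $r$ is good, or if $x\parallel r$ has a reduct and each reduct satisfies $\mathsf{must}_m$ for some $m<n$. This is monotone in $n$. When all the LTSs are finitary, as in [1], natural numbers suffice and $n$ bounds the number of steps to success.

The following four facts do not use the client axioms.

**(F0)** *$x\ \mathsf{must}\ r$ if and only if $x\ \mathsf{must}_n\ r$ for some $n$.*

"If" follows by induction on $n$. If a configuration has no index $n$, then its client is not good, and either it has no reduct or some reduct has no index. Iterating gives an unsuccessful maximal sequence.

**(F1)** *Let $x\ \mathsf{must}_n\ r$. Then $x'\ \mathsf{must}_n\ r$ whenever $x\Longrightarrow x'$. If $r$ is not good, then $x{\downarrow}$.*

Indeed, unless $r$ is good, each $\tau$-transition of the server lowers the index.

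**(F2)** *Let $x{\downarrow}$. Suppose that whenever $x\Longrightarrow x'$, the configuration $x'\parallel r$ has a reduction, and each of its reductions involving the client leads to a passing configuration. Then $x\ \mathsf{must}\ r$.*

Use well-founded induction on $x{\downarrow}$. The remaining reductions are $\tau$-transitions of the server, and they preserve the hypotheses.

**(F3)** *If $P\Downarrow s$, then $X_s$ is finite.*

The forwarder LTS of a finitary LTS is finitary, because mailboxes are finite. By induction on $\downarrow$, a convergent state therefore reaches finitely many states by $\Longrightarrow$. Now use induction on the length of $s$.

### 3.2 Moving one message

**Lemma 1.** *If $r\xrightarrow{\bar a}r'$, then for all $x$ and $n$,*
$$x\ \mathsf{must}_n\ r\quad\Longleftrightarrow\quad x+a\ \mathsf{must}_n\ r'.$$

*Proof.* Fix $a$. For servers, write $z\succ z'$ if $z=z'+a$. For clients, write $z\succ z'$ if $z\xrightarrow{\bar a}z'$. In both cases $z\succ z'$ implies:

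- **(M1)** $z\xrightarrow{\bar a}z'$, and $z\xrightarrow{\tau}w$ whenever $z'\xrightarrow{a}w$.
- **(M2)** If $z'\xrightarrow{\alpha}w'$, then $z\xrightarrow{\alpha}w$ for some $w\succ w'$.
- **(M3)** If $z\xrightarrow{\alpha}w$, then either this transition is listed in (M1), or $z'\xrightarrow{\alpha}w'$ for some $w'$ with $w\succ w'$.

For clients these are (A2), (A1) and (A3)–(A5), respectively. For servers, (M1) is (Out) and (Comm), because without (In) every input comes from (Proc). Property (M2) holds because each rule remains applicable when a message is added. For (M3), a transition other than (Out) or (Comm) on the name $a$ leaves the added message untouched.

In the rest of this proof we write the two sides of a configuration in either order. Suppose $z\succ z'$ and $v\succ v'$, where one pair consists of servers and the other of clients. Call $z\parallel v'$ and $z'\parallel v$ *twins*: they differ only in which side holds the message. The relation is symmetric, and twins agree on goodness by (A6).

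We claim that each reduct of $z\parallel v'$ is equal to, or a twin of, a reduct of $z'\parallel v$. There are three cases.

1. *The message is delivered:* $z\xrightarrow{\bar a}z'$ synchronises with $v'\xrightarrow{a}u$. By (M1), $v\xrightarrow{\tau}u$. So both configurations reduce to $z'\parallel u$.
2. *The message is consumed by its holder:* $z\xrightarrow{\tau}w$, where $z'\xrightarrow{a}w$. By (M1), $v\xrightarrow{\bar a}v'$. So both configurations reduce to $w\parallel v'$.
3. *Otherwise,* let the reduct be $w\parallel u'$. By (M3), $z'$ copies the move of $z$, if any, reaching $w'$ with $w\succ w'$. By (M2), $v$ copies the move of $v'$, if any, reaching $u\succ u'$. So $z'\parallel v$ reduces to the twin $w'\parallel u$.

By symmetry and induction on $n$, twins agree on $\mathsf{must}_n$. The two configurations in the statement are twins. ∎

**Lemma 2.** *Let $x\ \mathsf{must}_n\ r$ with $r$ not good. If $x\overset{\mu}{\Longrightarrow}x'$ and $r\xrightarrow{\bar\mu}r'$, then $x'\ \mathsf{must}_m\ r'$ for some $m\le n$, with $m<n$ if $\mu$ is an output.*

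*Proof.* By (F1), only the visible step needs attention. If it uses (In), apply Lemma 1. Otherwise it synchronises with the client's step to give a reduction, which lowers the index. ∎

### 3.3 Soundness

Assume $P\preccurlyeq_{\rm AS}Q$. If $P\Downarrow s$ and $Q\overset{s}{\Longrightarrow}y$, then $y{\downarrow}$ and $X_s$ is finite. The set $X_s$ is also nonempty, because $y$ reaches a stable state, which $P$ must match.

**Claim.** *If $P\Downarrow s$, $Q\overset{s}{\Longrightarrow}y$, and $x\ \mathsf{must}_n\ r$ for all $x\in X_s$, then $y\ \mathsf{must}\ r$.*

*Proof.* Use lexicographic induction on $(n,|r|)$. We may assume that $r$ is not good. We first show:

$$\text{if } y\overset{\mu}{\Longrightarrow}y' \text{ and } r\xrightarrow{\bar\mu}r', \text{ then } y'\ \mathsf{must}\ r'. \tag{$*$}$$

This is clear if $r'$ is good. Otherwise, each member of $X_{s\mu}$ passes $r'$ by Lemma 2, and so converges by (F1). Hence $P\Downarrow s\mu$, and $X_{s\mu}$ is finite and nonempty. Let $m$ be the largest of the indices that Lemma 2 gives for its members. If $\mu$ is an output, then $m<n$. If $\mu$ is an input, then $m\le n$ and $|r'|<|r|$. In both cases the induction hypothesis gives $(*)$.

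*Suppose that $r$ has an output,* say $r\xrightarrow{\bar a}r'$. Then $y+a\ \mathsf{must}\ r'$ by $(*)$, so $y\ \mathsf{must}\ r$ by Lemma 1.

*Suppose that $r$ has no output.* We check the hypotheses of (F2). Let $y\Longrightarrow y'$.

- A synchronisation of $y'$ with $r$ leads to a passing configuration, by $(*)$.
- If $r\xrightarrow{\tau}r'$, then each of the finitely many $x\in X_s$ passes $r'$ with an index below $n$. So $y'\ \mathsf{must}\ r'$ by the induction hypothesis.
- The configuration $y'\parallel r$ has a reduction. This is clear unless both sides are stable. In that case some stable $x\in X_s$ has $O(x)\subseteq O(y')$. The configuration $x\parallel r$ has a reduction, which can only be an output of $x$ received by $r$. The state $y'$ offers the same output.

Thus $y\ \mathsf{must}\ r$. ∎

Now let $p\ \mathsf{must}\ r$. If $r$ is good, then $q\ \mathsf{must}\ r$. Otherwise (F0) and (F1) give $P\Downarrow\varepsilon$ and an $n$ such that $x\ \mathsf{must}_n\ r$ for all $x\in X_\varepsilon$. The Claim, with $s=\varepsilon$ and $y=Q$, gives $q\ \mathsf{must}\ r$. Hence $p\sqsubseteq_{\rm must}q$.

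### 3.4 Completeness

**Lemma 3.** *Let $f$ be a test family. Then $x\ \mathsf{must}\ f(s)$ if and only if $x\Downarrow s$ and $x'\ \mathsf{must}\ f(\varepsilon)$ whenever $x\overset{s}{\Longrightarrow}x'$.*

*Proof.* For $s=\varepsilon$, use (F1) and (T1). By induction on $s$, it then suffices to show

$$x\ \mathsf{must}\ f(\mu s)\quad\Longleftrightarrow\quad x{\downarrow}\ \text{ and }\ x'\ \mathsf{must}\ f(s)\text{ whenever }x\overset{\mu}{\Longrightarrow}x'.$$

From left to right, apply (F1) and Lemma 2, using (T1) and (T2). Conversely, assume the right-hand side.

- If $\mu=a$, then $x+a\ \mathsf{must}\ f(s)$ and $f(as)\xrightarrow{\bar a}f(s)$. Apply Lemma 1.
- If $\mu=\bar a$, apply (F2). By (T3) the client has a $\tau$-transition. A reduction involving the client either makes it good or leads to some $x'\parallel f(s)$ with $x\overset{\bar a}{\Longrightarrow}x'$. ∎

Assume $p\sqsubseteq_{\rm must}q$ and $P\Downarrow s$. The set $X_s$ is finite, is closed under $\Longrightarrow$, and consists of convergent states.

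*Convergence.* By (F2) and (T4), every member of $X_s$ passes $c(\varepsilon)$. By Lemma 3, $P$ passes $c(s)$. Hence so does $Q$, and Lemma 3 gives $Q\Downarrow s$.

*Acceptance sets.* Let $Q\overset{s}{\Longrightarrow}y$ with $y$ stable, and consider the finite set

$$E=\Big(\bigcup_{x\in X_s}O(x)\Big)\setminus O(y).$$

Suppose that every stable $x\in X_s$ has $O(x)\cap E\neq\varnothing$. By (F2) and (T4), every member of $X_s$ then passes $t_E(\varepsilon)$. By Lemma 3, $P$ passes $t_E(s)$. Hence so does $Q$, and Lemma 3 gives $y\ \mathsf{must}\ t_E(\varepsilon)$. But $y\parallel t_E(\varepsilon)$ has no reduction and its client is not good, a contradiction.

So some stable $x\in X_s$ has $O(x)\cap E=\varnothing$, that is, $O(x)\subseteq O(y)$. Therefore $P\preccurlyeq_{\rm AS}Q$, and the Theorem is proved. ∎

## 4. Remarks

Nothing in this section is needed for the proof above.

### 4.1 The finiteness assumption on $p$ cannot be dropped

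Take distinct names $a,b$. Consider the LTS with a state $p$ and states $(n,k)$, where $n\in\mathbb N\cup\{\infty\}$ and $k\in\mathbb N$. With $\infty+1=\infty$, its transitions are

$$p\xrightarrow{\tau}(n,0)\ \ (n<\infty),\qquad (n+1,k)\xrightarrow{b}(n,k+1),\qquad (n,k+1)\xrightarrow{\bar a}(n,k).$$

It satisfies (A1)–(A5) and backward output determinacy, and each state holds finitely many messages. Let $q=(\infty,0)$.

The state $\mathrm{FW}(q)$ converges along every trace, since each $\tau$-step removes a message from the mailbox. A run of $\mathrm{FW}(q)$ whose trace has length $\ell$ consumes at most $\ell$ copies of $b$. So $\mathrm{FW}(p)$ can copy that run from $(\ell+1,0)$, ending with the same outputs and the same stability. Hence $\mathrm{FW}(p)\preccurlyeq_{\rm AS}\mathrm{FW}(q)$.

Now take the asynchronous CCS client $r=\mathsf{rec}\,X.(\bar b\mid(a.X+\tau.\mathbf 1))$. It can exchange messages with $q$ forever without becoming good. With $p$, each computation contains finitely many exchanges and is therefore finite. Since the client can always move until it is good, $p\ \mathsf{must}\ r$. Thus $p\not\sqsubseteq_{\rm must}q$.

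### 4.2 Constructivity

Adopt the hypotheses of the Coq theorem in [1]. All three LTSs are finitary. Equality, transitions, stability and goodness are decidable. Convergence means that every maximal $\tau$-sequence reaches a stable state.

Each configuration then has a finite list of reducts, and all indices can be natural numbers. The case distinctions in Sections 3.2–3.4 are decidable. In particular, the final argument by contradiction is a search through the finite set $X_s$.

Only (F0) and induction on $\downarrow$ need a further principle. Both follow from the *decidable fan theorem*, a standard consequence of decidable bar induction [6]. It states that if a decidable set of nodes meets every infinite branch of a finitely branching tree without leaves, then it does so within a uniform depth $n$.

Apply this to the reduction tree of a passing configuration, giving each stuck configuration itself as its only child. A good client is reached within some uniform depth $n$, and induction on $n$ gives $\mathsf{must}_n$. The same argument for $\tau$-transitions, with "stable" in place of "good", bounds the lengths of the $\tau$-sequences from a convergent state. This justifies induction on $\downarrow$.

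The proof thus uses no logical principle beyond those of [1]. It has not been mechanised.

### 4.3 Comparison with the original proof

| Component of the proof in [1] | Here |
|---|---|
| Forwarder axioms, an equivalence on forwarder states, and their verification for FW (Lemma 2, Appendix C) | Not needed |
| FW preserves and reflects $\mathsf{must}$ (Lemma 3) | Not needed |
| Output swap (Appendix B.2) | Lemma 1, with three cases |
| Inversion lemmas for tests, deletion and cancellation in traces, monotonicity of tests, and separate inductions for the two test families (Appendix D) | Lemma 3, for both families |
| An LTS of sets, an auxiliary must predicate on sets, preorders on sets, and their preservation lemmas (Section 3.2, Appendix E) | Lemma 2 and the Claim |
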